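\documentclass[12pt,oneside,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\DeclareMathOperator{\supp}{supp}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ima}{{\rm Im}\,}
\newcommand{\PW}{\mathcal{P}W}
\renewcommand{\phi}{\varphi}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Invariant subspaces for star-shaped weights]
{Standard ideals and invariant subspaces for star-shaped weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that all closed right-translation invariant subspaces of $L^p(\RR_+,\omega)$ are standard if $\omega(t)^{1/t}$ decreases to zero. This is the continuous analogue of a theorem of Thomas, Yakubovich and Domar, and it frees Domar's theorem of 1981 from both its concavity assumption and its growth assumption. For an arbitrary radical algebra $L^1(\omega)$ we prove that a closed ideal is standard as soon as it contains a nonzero element of $L^1(\omega^c)$ for some $c<1$. Both problems are reduced to the ordering of de Branges subspaces of a Paley--Wiener space.
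\end{abstract}

\maketitle

\section{Introduction and main results}

By a {\it weight} we mean a positive non-increasing function $\omega$ on $\RR_+=[0,\infty)$ with $\omega(0)=1$. For $1\le p<\infty$ let $L^p(\omega)=\{f: f\omega\in L^p(\RR_+)\}$. The right translations $S_tf(s)=f(s-t)$, $t\ge0$, are contractions of this space. A closed subspace preserved by all of them will be called {\it invariant}. The obvious examples,
$$
M_a=\{f\in L^p(\omega): f=0 \text{ a.e. on } (0,a)\},\qquad 0\le a\le\infty,
$$
are called {\it standard}. For $\omega\equiv1$ the Beurling--Lax theorem produces many others by means of the Fourier transform.

A weight is {\it radical} if $\omega(t)^{1/t}\to0$ as $t\to\infty$. For such weights the elements of $L^p(\omega)$ need not have a Fourier transform in any half-plane. If $\omega$ is also an {\it algebra weight}, that is, $\omega(s+t)\le\omega(s)\omega(t)$, then $L^1(\omega)$ is a radical Banach algebra under convolution, and its invariant subspaces are its closed ideals. The following question is a classical one (see \cite[Section 4.7]{dal}).
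\smallskip

{\it For which radical weights are all invariant subspaces of $L^p(\omega)$ standard}?
\smallskip

Some regularity is needed. M.~Thomas \cite{th2} constructed a non-standard closed ideal in a radical algebra $\ell^1(\omega)$, and H.~G.~Dales and J.~P.~McClure \cite{dm} did the same on the half-line. The main positive result is due to Y.~Domar.

\begin{theorem}
\textup(\cite{do1,do2}\textup)
Let $\omega$ be a radical weight such that $\log\omega$ is concave on some half-line and
\begin{equation}
\label{domar}
\lim_{t\to\infty}\frac{\log|\log\omega(t)|-\log t}{\sqrt{\log t}}=\infty.
\end{equation}
Then all invariant subspaces of $L^p(\omega)$ are standard.
\end{theorem}

The concavity assumption was relaxed by E.~Gallardo-Guti\'errez, J.~Partington and D.~Rodr\'iguez \cite{gpr}. Related Titchmarsh-type theorems, in algebras defined by scales of weights, were obtained by A.~Borichev \cite{bor}. Condition \eqref{domar} excludes weights as simple as $(1+t)^{-t}$.

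For sequences much more is known. A theorem of Thomas \cite{th1}, strengthened by D.~Yakubovich \cite{yak} and Domar \cite{do3}, says that all closed ideals of a radical algebra $\ell^1(\omega)$ are standard if the weight is star-shaped in the following sense.

\begin{definition}
A weight $\omega$ is star-shaped if $\omega(t)^{1/t}$ is non-increasing for $t>0$.
\end{definition}

Every log-concave weight is star-shaped, and every star-shaped weight is an algebra weight. To the best of our knowledge, the analogue of the Thomas--Yakubovich--Domar theorem for the half-line has remained open. Our first result establishes it, with no condition on the rate of decay.

\begin{theorem}
\label{main}
Let $\omega$ be a star-shaped radical weight and $1\le p<\infty$. Then all invariant subspaces of $L^p(\omega)$ are standard. The same is true for every weight $\omega$ such that
\begin{equation}
\label{sand}
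\omega_0(t+a)\lesssim\omega(t)\lesssim\omega_0(t),\qquad t\ge0,
\end{equation}
for some star-shaped radical weight $\omega_0$ and some $a\ge0$.
\end{theorem}

\begin{corollary}
\label{cor}
Let $\omega$ be a star-shaped radical weight. Then all closed ideals of $L^1(\omega)$ are standard. The Volterra operator $Vf(s)=\int_0^sf$ is bounded on $L^p(\omega)$, $1\le p<\infty$, and its closed invariant subspaces are exactly the spaces $M_a$.
\end{corollary}

If a radical weight is log-concave on a half-line, then $\omega(t)^{1/t}$ is eventually monotone, so \eqref{sand} holds with $a=0$. Hence Theorem \ref{main} contains Domar's theorem. Star-shaped weights can be very far from log-concave ones (Example \ref{ex1}). The constant $a$ in \eqref{sand} cannot be replaced by any function tending to infinity, whatever $\omega_0$ is (Example \ref{ex2}).

Our second result needs no regularity beyond submultiplicativity.

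\begin{theorem}
\label{main2}
Let $\omega$ be an arbitrary radical algebra weight and $0<c<1$. Every closed ideal of $L^1(\omega)$ which contains a nonzero function from $L^1(\omega^c)$ is standard.
\end{theorem}

The range of $c$ is the best possible, since for $c=1$ the statement fails by \cite{dm}. (Our normalization of weights is harmless here: a continuous submultiplicative $\omega$ with $\omega(t)^{1/t}\to0$ is comparable to the algebra weight $\sup_s\bar\omega(s+t)/\bar\omega(s)$, where $\bar\omega(t)=\sup_{r\ge t}\omega(r)$.) Earlier sufficient conditions for a single function to generate a standard ideal are due to G.~R.~Allan \cite{al} and to W.~G.~Bade and Dales \cite{bd}.

The scheme of the proofs resembles that in the work of A.~Baranov and Yu.~Belov \cite{bb} on differentiation-invariant subspaces of $C^\infty(a,b)$, which we follow in Proposition \ref{tit}. One passes to the Fourier transforms of the annihilating functionals and uses the fact that this class is stable under division. Orthogonality then becomes an identity between Cauchy transforms, and the de Branges ordering theorem \cite{br} gives the chain structure. (Identities of this kind appear in de Branges' proof of that theorem, and were used for Fock-type spaces in \cite{abbh}.) In \cite{bb} the functionals have compact support from the start. Here their transforms may a priori have infinite order, and the main task is to prove that they are of exponential type. For a star-shaped weight only one of the two Cauchy transforms can be estimated. The new ingredient, Lemma \ref{key}, requires no bound for the other.

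Section \ref{tools} collects the function theory that we need. Theorem \ref{main} is proved in Sections \ref{growth} and \ref{ordering}, and Theorem \ref{main2} in Section \ref{second}. Section \ref{EX} contains the two examples.
\medskip
\\
{\bf Notations.} We write $U\lesssim V$ for $U\le CV$ with a constant $C$. Functions on $\RR_+$ are extended by zero to $\RR$. We put
$$
\langle f,g\rangle=\int_0^\infty fg,\qquad \hat g(z)=\int_0^\infty g(t)e^{-izt}dt,\qquad \alpha(f)=\min\supp f.
$$
The dual of $L^p(\omega)$ is identified with $L^q(1/\omega)$, $1/p+1/q=1$. Finally, $\Pi_c=\{z:\ima z>c\}$ and $F^*(z)=\overline{F(\bar z)}$.

\section{Tools from function theory}
\label{tools}

\subsection{Estimates in a half-plane.}
Let $z,w\in\Pi_c$, let $d_z,d_w$ be their distances to $\partial\Pi_c$, and let $\tilde w$ be the reflection of $w$ in $\partial\Pi_c$. For a nonnegative harmonic function $u$ in $\Pi_c$, Harnack's inequality gives
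\begin{equation}
\label{har}
u(z)\le\Big(4+\frac{|z-w|^2}{d_zd_w}\Big)u(w).
\end{equation}
The Green function $\mathcal{G}_c(z,w)=\frac12\log\big(1+4d_zd_w|z-w|^{-2}\big)$ of $\Pi_c$ satisfies
\begin{equation}
\label{green}
\frac{2d_zd_w}{|z-\tilde w|^2}\le\mathcal{G}_c(z,w)\le\frac{2d_zd_w}{|z-w|^2}.
\end{equation}
Note also that $|z-\tilde w|\le|z-w|+2d_z$.

The next lemma says that a term which is analytic above a strip does not affect the values inside it.

\begin{lemma}
\label{cauchy}
Let $a<b\le a+3$. Let $U$ be analytic and bounded in the closed strip $a\le\ima z\le b$, and let $W$ be analytic and bounded in $\overline{\Pi}_b$. Suppose that $|U|\le M$ on the line $\ima z=a$ and $|U-W|\le M$ on the line $\ima z=b$. Then $|U(w)|\le3M(1+1/d)$ at each point $w$ of the strip at distance $d>0$ from its boundary.
\end{lemma}

\begin{proof}
Put $k(\zeta)=4i(\zeta-w)^{-1}(\zeta-w+4i)^{-1}$. This function has residue $1$ at $w$, and its other pole lies below the line $\ima\zeta=a-1$. The integral of $Wk$ over $\ima\zeta=b$ is zero, so
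$$
2\pi i\,U(w)=\int_{\ima\zeta=a}Uk\,d\zeta-\int_{\ima\zeta=b}(U-W)k\,d\zeta.
$$
The integral of $|k|$ over each of the two lines is at most $8(1+1/d)$.
\end{proof}

If $\phi\in L^1(\RR_+)$ is nonzero, then $\hat\phi(-z)$ is bounded in $\Pi_0$ and has mean type $-\alpha(\phi)$. By the mean type formula \cite[Theorem 10]{br},
\begin{equation}
\label{mean}
\lim_{r\to\infty}\frac{2}{\pi r}\int_0^\pi\log|\hat\phi(-re^{i\vartheta})|\sin\vartheta\,d\vartheta=-\alpha(\phi).
\end{equation}
We use it to estimate the transforms of truncations uniformly.

\begin{lemma}
\label{trunc}
Let $f\in L^1_{\rm loc}(\RR_+)$ be nonzero, $K\ge0$ and $1\le p<\infty$. There exist $T_0$ and $y_0$ with the following property. If $T\ge T_0$, $y\ge y_0$ and $\|f(s)e^{-ys}\|_{L^p(0,T)}\le e^{Ky}$, then the function $F(z)=\int_0^Tf(s)e^{izs}ds$ satisfies
$$
|F(z)|\le e^{Ky}\Big(1+\frac1{\ima z-y}\Big),\qquad z\in\Pi_y,
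$$
and $|F(z_0)|\ge e^{-9(\alpha(f)+1)y}$ at some point $z_0$ with $|z_0|=4y$, $\ima z_0\ge3y$.
\end{lemma}

\begin{proof}
The upper bound follows from H\"older's inequality, because $\|e^{-ds}\|_{L^q(\RR_+)}\le1+1/d$ for $d>0$.

Put $\gamma=\alpha(f)+1$, $T_0=5\gamma+K$ and $F_0(z)=\int_0^{T_0}f(s)e^{izs}ds$. Since $F_0$ is bounded in $\Pi_0$, formula \eqref{mean} shows that for all large $r$
$$
\int_{\pi/3}^{2\pi/3}\log|F_0(re^{i\vartheta})|\sin\vartheta\,d\vartheta\ge-2\gamma r.
$$
Take $r=4y$. We get a point $z_0$ with $|z_0|=4y$, $\ima z_0\ge3y$ and $|F_0(z_0)|\ge e^{-8\gamma y}$. By H\"older's inequality again, $|F(z_0)-F_0(z_0)|\le2e^{Ky-2yT_0}\le2e^{-10\gamma y}$. This gives the lower bound for large $y$.
\end{proof}

\subsection{De Branges theory.}
Let $\PW_a$ be the Paley--Wiener space of entire functions of exponential type at most $a$ which are square integrable on $\RR$. A nonzero closed subspace of $\PW_a$ without common zeros is a {\it de Branges subspace} if it is stable under $F\mapsto F^*$ and under $F\mapsto\frac{z-\bar w}{z-w}F$ whenever $w$ is a nonreal zero of $F$. The spaces $\PW_b$, $0<b\le a$, are examples. We need special cases of two known results.

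\begin{theorem}
\label{ord}
\textup(\cite[Theorem 35]{br}\textup)
Of any two de Branges subspaces of $\PW_a$, one contains the other.
\end{theorem}

\begin{theorem}
\label{span}
\textup(\cite[Section 2.2]{bb}\textup)
Let $Q$ be an entire function of exponential type at most $a$ which is bounded on $\RR$. Assume that $Q$ has zeros, all of them simple, and that $Q^*/Q$ is a ratio of two Blaschke products. Then the closed linear span of the functions $Q(z)/(z-w)$, where $Q(w)=0$, is a de Branges subspace of $\PW_a$.
\end{theorem}

\section{Proof of Theorem \ref{main}: Exponential type}
\label{growth}

This section is devoted to the following criterion, in which no weight appears. Later $g$ will annihilate an invariant subspace, and $\phi$ will be made from a truncation of one of its elements.

\begin{proposition}
\label{comp}
Let $\int_0^\infty|g(t)|e^{ct}dt<\infty$ for every $c>0$. Suppose that there exist $K>0$, $\lambda>1$ and arbitrarily large $Y$ with the following property. For each $y\in[Y,\lambda Y]$ there is a compactly supported $\phi\in L^1(\RR_+)$ such that, with $F(z)=\hat\phi(-z)$,
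\begin{enumerate}
\item[(i)] $|F(z)|\le1+(\ima z-y)^{-1}$ for $z\in\Pi_y$\textup;
\item[(ii)] $|F(z_0)|\ge e^{-Ky}$ for some $z_0$ with $|z_0|\le4y$, $\ima z_0\ge3y$\textup;
\item[(iii)] $|\langle S_t\phi,g\rangle|\le e^{-yt}$ for a.e. $t\ge0$.
\end{enumerate}
Then $g$ has compact support.
\end{proposition}

\subsection{Preliminary steps.}
We may assume that $\|g\|_{L^1}\le1$. Then $G=\hat g$ is entire, it is bounded in each half-plane $\ima z\le c$, and $|G|\le1$ for $\ima z\le0$. Put
\begin{equation}
\label{div}
R_wg(s)=\int_0^\infty g(s+t)e^{-iwt}dt,\quad s\ge0,\qquad\text{so that}\qquad
\widehat{R_wg}(z)=i\,\frac{G(z)-G(w)}{z-w}.
\end{equation}
Thus, averaging the left translations of $g$ corresponds to division of $G$.

Given $\phi$, let $h(t)=\int\phi(s)g(s+t)\,ds$, $t\in\RR$. By Fubini's theorem,
\begin{equation}
\label{ident}
GF=A+B,\qquad A(z)=\int_{-\infty}^0h(t)e^{-izt}dt,\quad B(z)=\int_0^\infty h(t)e^{-izt}dt.
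\end{equation}
Here $A$ and $B$ are, up to sign, the Cauchy transforms of $GF$ in the two half-planes, and $B(z)=\langle\phi,R_zg\rangle$. Since $\phi$ has compact support, $A$ and $B$ are entire, $A$ is bounded in $\overline\Pi_0$, and $B$ is bounded in each half-plane $\ima z\le c$. These bounds depend on $\phi$, and their size will never be used. Condition (iii) gives
\begin{equation}
\label{Bb}
|B(z)|\le(y-\ima z)^{-1},\qquad\ima z<y.
\end{equation}

We measure the growth of $G$ by harmonic majorants:
$$
N(y)=\inf\big\{u(0):\ u\ge0\text{ is harmonic in }\Pi_{-y},\ \ \log|G(z)|\le u(z)\text{ for }0\le\ima z\le y\big\}.
$$
The function $N$ is finite, since large constants are admissible, and non-decreasing.

\subsection{Key lemma.}

\begin{lemma}
\label{key}
Let $y\ge1$, $Ky\ge1$, and let $\phi$ satisfy {\rm (i)--(iii)}. Then, with an absolute constant $C$,
$$
N(y)\le\tfrac12N\big((1+\tau)y\big)+CKy\,\tau^{-4},\qquad0<\tau\le1.
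$$
\end{lemma}

\begin{proof}
Replace $G,F,A,B$ by $G(yz),F(yz),A(yz),B(yz)$ and put $m=Ky$. The identity $GF=A+B$ and the boundedness properties are preserved, and now
\begin{equation}
\label{scaled}
|F(z)|\le1+\frac1{\ima z-1}\quad(\ima z>1),\qquad
|B(z)|\le\frac1{1-\ima z}\quad(\ima z<1).
\end{equation}
Also $|F(z_0)|\ge e^{-m}$, where $|z_0|\le4$ and $\ima z_0\ge3$. For the rescaled $G$ we have to prove that $N(1)\le\frac12N(1+\tau)+Cm\tau^{-4}$.

Let $u$ be admissible in the definition of $N(1+\tau)$. Put
$$
\delta=\tau/160,\qquad L=\{\ima z=1+3\delta\},\qquad m_1=m+\log(2/\delta).
$$
All implied constants in this proof are absolute.
\medskip

{\bf Step 1: A rough estimate of $B$.}
Let $\Omega$ be analytic in $\Pi_{-1}$ with $|\Omega|=e^u\ge1$. Apply Lemma \ref{cauchy} in the strip $0\le\ima z\le1+\tau$ to $U=B/\Omega$ and $W=-A/\Omega$. On the lower line $|U|\le1$. On the upper line $|U-W|=|GF/\Omega|\le2/\tau$. Therefore
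\begin{equation}
\label{rough}
|B(z)|\le18\tau^{-2}e^{u(z)},\qquad\ima z=1+\tau/2.
\end{equation}

{\bf Step 2: Halving the exponent.}
The function $v=\log|B|-\log(18\delta^{-2})$ is subharmonic and bounded above in the strip $1-\delta\le\ima z\le1+\tau/2$. By \eqref{scaled} and \eqref{rough}, $v\le0$ on the lower line and $v\le u$ on the upper line. Fix $z_1\in L$ with real part $x_1$. For $z$ on the upper line with real part $x$, inequality \eqref{har} in $\Pi_{-1}$ gives $u(z)\le5u(z_1)\cosh(x-x_1)$.

The harmonic function
$$
\psi(z)=\cosh(x-x_1)\sin(\ima z-1+\delta)
$$
is nonnegative in the strip and is at least $\frac\tau4\cosh(x-x_1)$ on the upper line. By the Phragm\'en--Lindel\"of principle, $v\le20\tau^{-1}u(z_1)\psi$ in the whole strip. Since $\psi(z_1)\le4\delta$, we get $v(z_1)\le u(z_1)/2$. Thus
\begin{equation}
\label{half}
|B|\le18\delta^{-2}e^{u/2}\qquad\text{on }L.
\end{equation}

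{\bf Step 3: The zeros of $F$.}
We have $|\delta F/2|\le1$ in $\Pi_{1+\delta}$ and $|\delta F(z_0)/2|\ge e^{-m_1}$. Let $w_j$ be the zeros of $F$ in the smaller half-plane $\Pi_{1+2\delta}$, listed with multiplicities. Then $\sum_j\mathcal{G}_{1+\delta}(z_0,w_j)\le m_1$. For these zeros $\ima w_j-1-\delta\ge\frac\delta4(\ima w_j+2)$, and the distance from $z_0$ to the reflection of $w_j$ in $\partial\Pi_{1+\delta}$ is at most $11|w_j|$. So \eqref{green} yields
\begin{equation}
\label{zeros}
\sum_j\frac{\ima w_j+2}{|w_j|^2}\lesssim\frac{m_1}\delta.
\end{equation}
In particular, there is a Blaschke product $\Theta$ for the half-plane $\Pi_{-1}$ with zeros $w_j$.

Let $\Theta_1$ be the Blaschke product for $\Pi_{1+2\delta}$ with the same zeros. Since $\mathcal{G}_{1+2\delta}\le\mathcal{G}_{-1}$, we have $|\Theta|\le|\Theta_1|$ in $\Pi_{1+2\delta}$. In this half-plane the function $u_1=\log|2\Theta_1/(\delta F)|$ is harmonic and nonnegative, $u_1(z_0)\le m_1$, and $\Theta/F$ is analytic with $|\Theta/F|\le e^{u_1}$. Put
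$$
u_2(z)=4\delta^{-1}u_1(z+3i).
$$
This function is nonnegative and harmonic in $\Pi_{-1}$. By \eqref{har}, $u_1\le u_2$ in $\overline\Pi_{1+3\delta}$ and $u_1(3i)\lesssim u_1(z_0)$. Hence
\begin{equation}
\label{inv}
|\Theta/F|\le e^{u_2}\quad\text{in }\overline\Pi_{1+3\delta},\qquad u_2(0)\lesssim m_1/\delta.
\end{equation}

{\bf Step 4: Division by $F$.}
Let $\Omega_1$ be analytic in $\Pi_{-1}$ with $\log|\Omega_1|=u/2+u_2$. Put
$$
U=\frac{G\Theta}{\Omega_1},\qquad W=\frac{A\Theta}{F\Omega_1}.
$$
The function $U$ is analytic and bounded in the strip $-1/2\le\ima z\le1+3\delta$, and $|U|\le1$ on its lower line. By \eqref{inv}, $W$ is analytic and bounded in $\overline\Pi_{1+3\delta}$. On $L$ we have, by \eqref{half} and \eqref{inv},
$$
|U-W|=\Big|\frac{B\Theta}{F\Omega_1}\Big|\le18\delta^{-2}.
$$
A second application of Lemma \ref{cauchy} gives
\begin{equation}
\label{GT}
|G\Theta|\lesssim\delta^{-3}e^{u/2+u_2},\qquad0\le\ima z\le1.
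\end{equation}

{\bf Step 5: Removing the Blaschke product.}
Let $\tilde w_j=\bar w_j-2i$. If $0\le\ima z\le1$, then $|z-w_j|\ge2\delta$, whence $|z-\tilde w_j|\le|z-w_j|+4\le3\delta^{-1}|z-w_j|$. For such $z$, by \eqref{green},
$$
\log\frac1{|\Theta(z)|}=\sum_j\mathcal{G}_{-1}(z,w_j)\le\sum_j\frac{4(\ima w_j+1)}{|z-w_j|^2}
\le\frac{36}{\delta^2}\sum_j\frac{\ima(z-\tilde w_j)}{|z-\tilde w_j|^2}=:u_3(z).
$$
Each term of the last series is positive and harmonic in $\Pi_{-1}$, and $u_3(0)\lesssim m_1\delta^{-3}$ by \eqref{zeros}. Therefore $u_3$ is harmonic in $\Pi_{-1}$.

By \eqref{GT}, the function $u/2+u_2+u_3+\log(C\delta^{-3})$ is admissible in the definition of $N(1)$. Since $m_1\lesssim m/\delta$, its value at the origin is at most $u(0)/2+Cm\tau^{-4}$. It remains to take the infimum over $u$.
\end{proof}

\subsection{End of the proof of Proposition \ref{comp}.}
We use an absorption argument familiar from elliptic regularity theory (cf.\ \cite{gg}). Assume, as we may, that $\lambda\le2$, and let $Y$ be one of the given large numbers. Put
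$$
\tau_k=\frac{\log\lambda}{2k^2},\qquad y_0=Y,\qquad y_k=(1+\tau_k)y_{k-1}.
$$
All $y_k$ lie in $[Y,\lambda Y]$. Applying Lemma \ref{key} at $y_0,\dots,y_{n-1}$, we obtain
$$
N(Y)\le2^{-n}N(\lambda Y)+CK\lambda Y\sum_{k\ge1}2^{1-k}\tau_k^{-4}.
$$
Letting $n\to\infty$, we get $N(Y)\le C_1Y$, where $C_1$ depends only on $K$ and $\lambda$. By Harnack's inequality in the disc $|z|<Y$, we have $\log|G|\le3C_1Y$ for $|z|\le Y/2$.

Recall that $|G|\le1$ on $\RR$. In the upper half-disc of radius $r=Y/2$, the harmonic measure of the semicircle at a point $z$ with $|z|<r/2$ is at most an absolute constant times $r^{-1}\ima z$. As $Y$ can be taken arbitrarily large, $\log|G(z)|\lesssim\ima z$ throughout $\Pi_0$. So $G$ is of exponential type, and $g$ has compact support by the Paley--Wiener theorem.
\qed

\section{Proof of Theorem \ref{main}: Ordering}
\label{ordering}

\subsection{Compactly supported annihilators.}
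The next statement is a form of the Titchmarsh convolution theorem and could be quoted as such. We derive it from the division property, in the manner of \cite{bb}.

\begin{proposition}
\label{tit}
Let $M$ be an invariant subspace of $L^p(\omega)$. If every $g\in M^\perp$ has compact support, then $M$ is standard.
\end{proposition}

\begin{proof}
Let $g\in M^\perp$ be nonzero, $G=\hat g$ and $\beta=\max\supp g$. Choose $c\ne0$ which is not a critical value of $G$, and put $Q(z)=e^{i\beta z/2}(G(z)-c)$. The function $G-c$ is the Fourier transform of a measure whose support has convex hull $[0,\beta]$. Hence $Q$ is bounded on $\RR$ and has mean type $\beta/2$ in both half-planes. It follows that $Q$ has zeros, which are simple by the choice of $c$, and that $Q^*/Q$ is a ratio of two Blaschke products.

By Theorem \ref{span}, the functions $Q/(z-w)$, $Q(w)=0$, span a de Branges subspace $\mathcal{H}$ of $\PW_{\beta/2}$. They have type exactly $\beta/2$, so $\mathcal{H}\not\subset\PW_b$ for $b<\beta/2$. By Theorem \ref{ord}, $\mathcal{H}$ contains all these spaces $\PW_b$, whence $\mathcal{H}=\PW_{\beta/2}$. In view of \eqref{div}, this means that the functions $R_wg$ are complete in $L^2(0,\beta)$.

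For $f\in M$ we have $\langle f,R_wg\rangle=\int_0^\infty\langle S_tf,g\rangle e^{-iwt}dt=0$. Apply this to $f_\varepsilon=\varepsilon^{-1}\int_0^\varepsilon S_tf\,dt\in M$, which is bounded on $(0,\beta)$. We get $f_\varepsilon=0$ on $(0,\beta)$, and in the limit $f=0$ a.e.\ on $(0,\beta)$.

Let $a$ be the infimum of $\alpha(f)$ over all nonzero $f\in M$. Clearly $M\subset M_a$. We have shown that every $g\in M^\perp$ is supported in $[0,a]$, so $M_a\subset M$ by the Hahn--Banach theorem.
\end{proof}

\subsection{End of the proof.}
We prove a more general statement, in which regularity is required only along a sequence of scales, however sparse.

\begin{theorem}
\label{gen}
Let $\omega$ be a radical weight. Suppose that there exist $K\ge1$, $\lambda>1$ and arbitrarily large $Y$ such that for each $y\in[Y,\lambda Y]$ one can find $T\ge0$ with
\begin{equation}
\label{level}
\begin{cases}
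\omega(s)\ge e^{-y(s+K)},&0\le s<T,\\
\omega(s+t)\le e^{-y(t-K)}\omega(s),&s>T,\ t\ge0.
\end{cases}
\end{equation}
Then all invariant subspaces of $L^p(\omega)$, $1\le p<\infty$, are standard.
\end{theorem}

\begin{proof}
Let $M\ne\{0\}$ be invariant. Take $f\in M$ with $\|f\omega\|_p=1$ and $g\in M^\perp$ with $\|g/\omega\|_q\le1$. Since $\omega$ is radical, $\int|g|e^{ct}dt<\infty$ for all $c$. Let $T_0$ be given by Lemma \ref{trunc} for $f$ and $K$. If $y$ is so large that $\omega(T_0)\ge e^{-Ky}$, then \eqref{level} remains true with $\max(T,T_0)$ in place of $T$. So we may assume that $T\ge T_0$.

Put $\phi=e^{-Ky}f\chi_{[0,T]}$. The first line of \eqref{level} gives $\|f(s)e^{-ys}\|_{L^p(0,T)}\le e^{Ky}$. By Lemma \ref{trunc}, $\phi$ satisfies conditions (i) and (ii) of Proposition \ref{comp}, the latter with the constant $K+9(\alpha(f)+1)$. Since $\langle S_tf,g\rangle=0$, H\"older's inequality and the second line of \eqref{level} give
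$$
|\langle S_t\phi,g\rangle|=e^{-Ky}\bigg|\int_T^\infty f(s)g(s+t)\,ds\bigg|
\le e^{-Ky}\sup_{s>T}\frac{\omega(s+t)}{\omega(s)}\le e^{-yt},\qquad t\ge0.
$$
This is (iii). Hence $g$ has compact support, and $M$ is standard by Proposition \ref{tit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $D^{-1}\omega_0(t+a)\le\omega(t)\le D\omega_0(t)$ with $D\ge1$. Write $\omega_0(t)=e^{-t\theta(t)}$, so that $\theta$ is non-decreasing and tends to infinity. For large $y\ge1$ put $T_1=\sup\{s:\theta(s)\le y\}>a$. Then
$$
\omega_0(s)\ge e^{-ys}\quad(s<T_1),\qquad
\omega_0(s+t)\le e^{-t\theta(s)}\omega_0(s)\le e^{-yt}\omega_0(s)\quad(s>T_1).
$$
We check \eqref{level} with $T=T_1-a$ and $K=1+a+2\log D$. For $s<T$ we have $\omega(s)\ge D^{-1}e^{-y(s+a)}$. For $s>T$ and $t\ge a$ we have
$$
\omega(s+t)\le De^{-y(t-a)}\omega_0(s+a)\le D^2e^{-y(t-a)}\omega(s).
$$
For $t<a$ the required inequality follows from the monotonicity of $\omega$. Thus \eqref{level} holds for all large $y$, and Theorem \ref{gen} applies.
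\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The first assertion is the case $p=1$ of Theorem \ref{main}. Since $\|S_t\|\le\omega(t)$, the operator $V=\int_0^\infty S_t\,dt$ is bounded, and it preserves each $M_a$. Let $M$ be a closed $V$-invariant subspace, $f\in M$ and $g\in M^\perp$. The continuous function $\langle S_tf,g\rangle$ is $O(\omega(t))$, and its moments $n!\langle V^{n+1}f,g\rangle$ vanish. So its Fourier transform is an entire function with zero Taylor coefficients. Hence $\langle S_tf,g\rangle\equiv0$, the subspace $M$ is invariant, and Theorem \ref{main} applies.
\end{proof}

\section{Proof of Theorem \ref{main2}}
\label{second}

For a general algebra weight, \eqref{level} may fail. We compensate for this by taking a fixed convolution power of the truncation.

Let $I$ be a closed ideal of $L^1(\omega)$ and let $f\in I$ satisfy $\|f\omega^c\|_1=1$. Take $g\in I^\perp$ with $|g|\le\omega$. By Proposition \ref{tit}, it suffices to show that $g$ has compact support.
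\medskip

{\bf Step 1: Choice of the levels.}
Write $\omega(t)=e^{-t\theta(t)}$. If $0<s\le R$, then $\omega(s)^{\lfloor R/s\rfloor}\ge\omega(R)$, so $\theta(s)\le2\theta(R)$. Thus $\theta$ is bounded on bounded sets and tends to infinity. Choosing points where $\theta$ nearly attains its supremum over $(0,R]$, we find arbitrarily large $T$ such that
$$
\theta(T)\ge\sqrt c\,\sup_{0<s\le T}\theta(s).
$$
For such $T$ put $Y=\sqrt c\,\theta(T)$ and $\lambda=1/\sqrt c$, and let $y\in[Y,\lambda Y]$. Then
\begin{equation}
\label{gap}
c\,\theta(s)\le y\le\theta(T),\qquad0<s\le T.
\end{equation}

{\bf Step 2: Conditions (i) and (ii).}
Let $f_0=f\chi_{[0,T]}$ and $f_1=f-f_0$. Fix an integer $n\ge1/(1-c)$ and let $\phi=f_0^{*n}$ be the $n$-th convolution power of $f_0$. By \eqref{gap}, $\|f(s)e^{-ys}\|_{L^1(0,T)}\le1$. So $|\hat f_0(-z)|\le1$ in $\Pi_y$, and Lemma \ref{trunc} applies with $K=0$ when $T$ is large. Since $\hat\phi=(\hat f_0)^n$, conditions (i) and (ii) of Proposition \ref{comp} hold with the constant $9n(\alpha(f)+1)$.
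\medskip

{\bf Step 3: Condition (iii).}
The difference $f_0^{*n}-(-f_1)^{*n}$ is divisible by $f=f_0+f_1$ in $L^1(\omega)$, so it belongs to $I$. The function $f_1^{*n}$ vanishes on $(0,nT)$. Its norm in $L^1(\omega^c)$ is at most $1$, because $\omega^c$ is an algebra weight. Therefore, for $t\ge0$,
$$
|\langle S_t\phi,g\rangle|=|\langle S_tf_1^{*n},g\rangle|
\le\sup_{s\ge nT}\frac{\omega(s+t)}{\omega(s)^c}
\le\omega(t)\,\omega(nT)^{1-c}\le\omega(t)\,\omega(T).
$$
Finally, $\omega(t)\omega(T)\le\omega(T)^{\lfloor t/T\rfloor+1}\le e^{-\theta(T)t}\le e^{-yt}$ by \eqref{gap}. By Proposition \ref{comp}, $g$ has compact support.
\qed

\section{Examples}
\label{EX}

The first example shows that Theorem \ref{main} does not reduce to the log-concave case.

\begin{example}
\label{ex1}
Let $\omega=1$ on $[0,2)$ and $\omega(t)=e^{-kt}$ for $2^k\le t<2^{k+1}$, $k\ge1$. This weight is star-shaped and radical. It does not satisfy \eqref{domar}, and it does not satisfy \eqref{sand} with any log-concave $\omega_0$.
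\end{example}

\begin{proof}
The first assertions are clear, since $|\log\omega(t)|\lesssim t\log t$. Suppose that \eqref{sand} holds and that $\eta=-\log\omega_0$ is convex. Then
$$
\eta(2^k+a)\ge k2^k-C,\qquad\eta(2^k-1)\le(k-1)2^k+C.
$$
So the slope of $\eta$ to the right of $2^k+a$ is at least $(2^k-2C)/(a+1)$, whence $\eta(2^{k+1})\gtrsim4^k$ for large $k$. This contradicts the bound $\eta(2^{k+1})\le(k+1)2^{k+1}+C$.
\end{proof}

The second example shows that \eqref{sand} is sharp. It is in the spirit of N.~Nikolskii's non-unicellular weighted shifts (see the survey \cite{sh}). We do not claim that the weight obtained is an algebra weight.

\begin{example}
\label{ex2}
Let $\omega_0$ be any radical weight and let $0\le a(t)\to\infty$ as $t\to\infty$. There is a weight $\omega$ with $\omega_0(t+a(t))\le\omega(t)\le\omega_0(t)$ such that each $L^p(\omega)$, $1\le p<\infty$, has a non-standard invariant subspace.
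\end{example}

\begin{proof}
{\bf Step 1.}
Put $s_0=0$, $r_0=c_0=1$ and $g_0=e_0=\chi_{[0,1]}$. For $k\ge1$, given $s_k>r_{k-1}+1$, define
$$
r_k=s_k+r_{k-1},\qquad c_k=\frac{2^{-k}}{\omega_0(r_k+1)},\qquad
g_k=-\frac{S_{s_k}e_{k-1}}{c_k},\qquad e_k(t)=\sum_{j<k}c_jg_k(t+s_j).
$$
By induction, $\supp g_k\subset[s_k+s_{k-1},r_k]$ and $\supp e_k\subset[s_k,r_k]$. Also,
$$
\|e_k\|_\infty\le2^k\omega_0(r_k+1)\|e_{k-1}\|_\infty\sum_{j<k}c_j.
$$
So at each stage we can take $s_k$ so large that $r_k\|e_k\|_\infty\le4^{-k}$ and $a(t)\ge r_{k-1}+1$ for $t\ge s_k$.

Let $\omega=\omega_0(r_k+1)$ on $[s_k,r_k+1]$, $k\ge1$, and $\omega=\omega_0$ elsewhere. This is a weight, and it satisfies the required inequalities.
\medskip

{\bf Step 2.}
For $k\ge1$ we have
$$
\|c_k\chi_{[s_k,s_k+1]}\omega\|_p=2^{-k},\qquad
\|g_k/\omega\|_q\le2^kr_{k-1}\|e_{k-1}\|_\infty\le4\cdot2^{-k}.
$$
Hence the series $f=\sum_{k\ge0}c_k\chi_{[s_k,s_k+1]}$ and $g=\sum_{k\ge0}g_k$ converge in $L^p(\omega)$ and $L^q(1/\omega)$, respectively. Next,
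$$
\sum_{j,l\le k}c_jg_l(t+s_j)=e_k(t),\qquad t\ge0.
$$
Indeed, on passing from $k-1$ to $k$, the term with $j=l=k$ cancels $e_{k-1}$, the terms with $l<j=k$ vanish, and the terms with $j<l=k$ add up to $e_k$. Since $e_k=0$ on $[0,s_k)$, we get
$$
\langle S_tf,g\rangle=\lim_{k\to\infty}\int_0^1e_k(t+s)\,ds=0,\qquad t\ge0.
$$
As $g\ne0$ and $\alpha(f)=0$, the invariant subspace generated by $f$ is not standard.
\end{proof}

\end{document}
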